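# The lifespan of the Doyle–Fuller–Newman battery model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how solutions of the thermal Doyle–Fuller–Newman model with untruncated Butler–Volmer kinetics break down. For all positive kinetic exponents, the solution exists until the electrolyte concentration vanishes somewhere or an explicit capacity time is reached. For a class of exponents that includes the standard ones, the solution can be continued exactly as long as the electrical power absorbed by the cell is bounded above. This gives global well-posedness for large data, at rest and under voltage cut-offs.

## 1. The model

We study the model of Doyle, Fuller and Newman [2] in the form used by Díaz, Gómez-Castro and Ramos [1]. The cross-section and the maximal solid concentration are scaled to 1.

Let $0<L_1<L_2<L$. The electrodes are $\Omega_n=[0,L_1]$ and $\Omega_p=[L_2,L]$, their union is $\Omega$, and the separator is $(L_1,L_2)$. The unknowns are the electrolyte concentration $c(x,t)$, the particle concentration $u(x,r,t)$ for $x\in\Omega$ and $0\le r\le R$, the potentials $\phi_e,\phi_s$, and the temperature $T(t)$. Put
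$$s=u|_{r=R},\qquad y=1-s,\qquad \psi=\phi_e-\nu_0T\ln c .$$
For a prescribed current $I(t)$, the equations are
$$\varepsilon c_t-(Dc_x)_x=\alpha j,\qquad Dc_x|_{x=0,L}=0,\tag{1}$$
$$u_t=D_sr^{-2}(r^2u_r)_r,\qquad u_r|_{r=0}=0,\qquad -D_su_r|_{r=R}=\beta j,\tag{2}$$
$$\begin{gathered}i=-\kappa(c,T)\psi_x,\qquad i_x=j,\qquad i|_{x=0,L}=0,\\ i=I\ \text{ on }[L_1,L_2],\qquad -\sigma\partial_x\phi_s=I-i\ \text{ on }\Omega.\end{gathered}\tag{3}$$
The reaction rate $j$ vanishes in the separator. On $\Omega$ it is given by
$$\begin{gathered}j=c^as^by^d\big(k_1e^{\gamma_1\eta/T}-k_2e^{-\gamma_2\eta/T}\big),\qquad \eta=\phi_s-\phi_e-U,\\ U=T(\nu_1\ln c-\lambda_0\ln s+\lambda_1\ln y)+p(c,s,T).\end{gathered}\tag{4}$$
The temperature is driven by reaction, Ohmic, reversible and contact heat:
$$\begin{gathered}T'=-h(T-T_a)+\vartheta F,\\ F=\int_\Omega\big(j\eta+\sigma(\partial_x\phi_s)^2+Tj\,\partial_TU\big)\,dx-\int_0^Li\,\partial_x\phi_e\,dx+R_fI^2.\end{gathered}\tag{5}$$
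The terminal voltage is $V=\phi_s(L)-\phi_s(0)-R_fI$.

**Standing assumptions.**

- $\varepsilon,D,\sigma$ are measurable functions of $x$, bounded above and below by positive constants. Also $\kappa\in C^2((0,\infty)^2)$ and $\kappa\ge\kappa_0>0$.
- $\alpha,T_a>0$, $h,\vartheta,R_f\ge0$ and $\nu_0,\nu_1$ are constants, with $\nu:=\nu_0+\nu_1>0$. The isothermal case is $h=\vartheta=0$.
- $D_s,R,\beta,a,b,d,k_1,k_2,\gamma_1,\gamma_2$ are positive and constant on each electrode. The functions $\lambda_0,\lambda_1$ are positive and continuous on $\Omega$.
- On each electrode, $p$ is $C^2$ with $|p|\le C(1+T)$ and $|\partial_Tp|\le C$.
- The initial data satisfy $0<c_0\in H^1(0,L)$ on $[0,L]$ and $T_0>0$, and $u_0$ is continuous with values in $(0,1)$. The current is piecewise continuous on $[0,\infty)$ and is taken right-continuous.

A *solution* on $[0,t_1)$ has $c\in C([0,t_1);H^1)$ and $u,T$ continuous, with $c>0$, $0<u<1$ and $T>0$. It satisfies (1), (2), (5) weakly, and (3), (4) at each time with potentials in $H^1$. We identify pairs of potentials that differ by a common function of $t$.

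## 2. Previous work and new results

The strongest previous result we know for this system is [1, Theorems 1 and 2]. It gives local well-posedness and a continuation criterion. Assuming four inequalities on the kinetic exponents and an upper bound on $\kappa$, the criterion says that at a finite maximal time either $\phi_s-\psi$ is unbounded, or $\inf T=0$, or $\sup T=\infty$. Whether these alternatives occur is left open. Global existence is asserted in [1] only for a truncated model, and Section 7 shows that this assertion needs a restriction on the current.

Kroener [3] also proved local well-posedness for a model of this type. For a model without particle diffusion, Wu, Xu and Zou [4] proved local existence in several dimensions and global existence for a modified one-dimensional system. Xu [5] gave a lower bound for the lifespan of their model. Price and Xu [6] proved local existence for a thermal model with prescribed concentrations.

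To state our results, let $E$ be an electrode and set $J=\int_Ej\,dx$. By (3), $J=I$ on $\Omega_n$ and $J=-I$ on $\Omega_p$. Let $\bar u_E(r,t)$ solve the *linear* problem (2), with $j$ replaced by $J/|E|$ and with initial value the average of $u_0$ over $E$. This is the classical single particle model. Define the **capacity time**
$$t_{\rm cap}=\inf\{t:\ \bar u_E(R,t)\in\{0,1\}\text{ for some electrode }E\}\in(0,\infty].$$
It does not depend on the kinetics, the electrolyte or the temperature.

**Theorem 1 (lifespan, for all exponents).** *There is a unique maximal solution, defined on $[0,t_*)$ with $0<t_*\le t_{\rm cap}$. Moreover:*

1. *$\min c_0-C_*\le c\le\max c_0+C_*$, where $C_*$ depends only on the geometry and on $\varepsilon,D,\alpha,\beta,D_s,R$.*
2. *If $t_*<\infty$, then $c$ extends continuously to $t=t_*$, $\inf T>0$, and $(\phi_s-\psi)/T$ is unbounded.*
3. *If $t_*<t_{\rm cap}$, then $\min_xc(x,t_*)=0$.*

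*In particular, if $\min c_0>C_*$, then $t_*=t_{\rm cap}$ for every current.*

Part 2 removes the exponent restrictions and both temperature alternatives from the criterion of [1]. Part 3 shows that neither local saturation of particles nor thermal blow-up can end a solution by itself.

Write $[z]_\pm=\max(\pm z,0)$. For the second theorem, assume that on each electrode $\lambda_0,\lambda_1$ are constant and
$$\frac{[\nu-a/\gamma_1]_+}{[\nu-\lambda_0/2]_+}+\frac{[\lambda_1-d/\gamma_1]_+}{\lambda_1+d/\gamma_2}<1,\tag{K1}$$
$$\gamma_2\lambda_0\le b,\qquad\text{or else}\qquad b+\gamma_1\lambda_0>1\ \text{ and }\ 2\nu>\lambda_0.\tag{K2}$$
In (K1) we set $0/0=0$ and $z/0=\infty$ for $z>0$.

Both conditions hold **for every $\nu>0$** if
$$\lambda_0=\lambda_1=a/\gamma_1=b/\gamma_2=d/\gamma_1 .$$
This covers Newman's exchange current with a Nernstian open-circuit potential, and the law of Ramos and Please [7, Remark 6], for all transfer coefficients. For example, take the usual values $a=b=d=\gamma_1=\gamma_2=\frac12$, in units where the thermal voltage is $T$, and $\nu>\frac12$. Then the conditions hold in a whole neighbourhood of the Nernstian values $\lambda_0=\lambda_1=1$.

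**Theorem 2 (voltage criterion).** *Assume (K1) and (K2). If $t_*<\infty$, then $I_*:=I(t_*-)\neq0$ and*
$$\liminf_{t\uparrow t_*}I(t)V(t)=-\infty .$$
*Thus a solution on a bounded interval $[0,t_1)$ extends beyond $t_1$ if and only if the absorbed power $-IV$ is bounded above.*

**Corollary 3 (global existence).** *Assume (K1) and (K2). Suppose that, for some constants $V_{\min},V_{\max}$, the maximal solution satisfies $V\ge V_{\min}$ whenever $I>0$ and $V\le V_{\max}$ whenever $I<0$. Then it is global. In particular, for $I\equiv0$ every solution is global.*

A constant nonzero current has $t_{\rm cap}<\infty$, so by Theorem 2 it reaches its cut-off voltage before breakdown. Constant-current cycling between voltage limits, with rests of fixed positive length between the steps, therefore defines a unique solution for all time.

**Scope.** The local results of [1] allow an abstract heat source and more general dependence of the coefficients of $U$ on $x$ and $T$. We use the physical heat source (5), whose Ohmic cross term is the one dictated by (3). As in [1], the cell is one-dimensional and $\kappa$ is bounded below. We do not know whether Theorem 2 holds without (K1) and (K2).

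## 3. Reformulation and local theory

Put $v=(\phi_s-\psi)/T$. Then
$$\eta/T=v-\nu\ln c+\lambda_0\ln s-\lambda_1\ln y-p/T.\tag{6}$$
As in [1], write $j=j^+-j^-$, where $j^+=Pe^{\gamma_1v}$, $j^-=Qe^{-\gamma_2v}$ and
$$P=k_1e^{-\gamma_1p/T}c^{a_1}s^{b_1}y^{d_1},\qquad Q=k_2e^{\gamma_2p/T}c^{a_2}s^{b_2}y^{d_2}.$$
The exponents are
$$\begin{aligned}a_1&=a-\gamma_1\nu,& b_1&=b+\gamma_1\lambda_0,& d_1&=d-\gamma_1\lambda_1,\\ a_2&=a+\gamma_2\nu,& b_2&=b-\gamma_2\lambda_0,& d_2&=d+\gamma_2\lambda_1 .\end{aligned}$$
Uniformly on $\Omega$, they satisfy the strict inequalities
$$-\tfrac{\gamma_2}{\gamma_1}b_1<b_2<b_1,\qquad -\tfrac{\gamma_1}{\gamma_2}d_2<d_1<d_2.\tag{7}$$

On each electrode, (3) becomes
$$Tv_x=\frac i\kappa+\frac{i-I}\sigma,\qquad i_x=j^+-j^-,\tag{8}$$
with $i=I$ at the endpoint $x_E$ next to the separator and $i=0$ at the other endpoint. Also
$$V=T\big(v(L)-v(0)\big)-\int_0^L\frac i\kappa\,dx-R_fI.\tag{9}$$
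Integration by parts gives $-\int i\,\partial_x\phi_e=\int j\phi_e$ and $\int_\Omega\sigma(\partial_x\phi_s)^2=-I(\phi_s(L)-\phi_s(0))-\int j\phi_s$. Hence we have the familiar identity
$$F=-IV-\int_\Omega j\,(p-T\partial_Tp)\,dx.\tag{10}$$

**Lemma 4.** *There is a unique maximal solution, and $t_*\le t_{\rm cap}$. If $t_*<\infty$, it is impossible that $v$ is bounded while $c,s,y,T$ stay in a compact subset of $(0,\infty)$.*

*Proof.* We follow the scheme of [1]. Fix continuous $c>0$ and $0<s<1$, and numbers $T>0$ and $I$. With $\rho=\kappa^{-1}+\sigma^{-1}$, problem (8) is the Euler–Lagrange equation on $H^1(E)$ of
$$\int_E\Big(\frac{(Tv_x+I/\sigma)^2}{2T\rho}+\frac{Pe^{\gamma_1v}}{\gamma_1}+\frac{Qe^{-\gamma_2v}}{\gamma_2}\Big)dx-Jv(x_E).$$
This functional is strictly convex and coercive, and its second derivative is coercive at every point. So there is a unique minimizer. By the implicit function theorem, it is a $C^1$ function of $(c,s,T,I)$ in the uniform norm. By (9) and (10), $j$ and $F$ are locally Lipschitz in these variables.

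On $[0,t]$ with zero initial data, the linear maps $j\mapsto c$, $j\mapsto s$ and $F\mapsto T$ have $L^\infty$ operator norms tending to zero as $t\to0$, by comparison with constant forcing. The contraction principle gives local existence and uniqueness. The maximum principle gives $0<u<1$.

Under the stated bounds, $j$ and $F$ are bounded. The linear equations then give admissible limits of $c,u,T$ at $t_*$, in $H^1$, $C$ and $\mathbb R$ respectively, and the solution can be restarted.

Finally, the average of $u$ over $E$ equals $\bar u_E$, so $t_*\le t_{\rm cap}$. ∎

## 4. Estimates valid for all exponents

### 4.1 The electrolyte

The starting point is that a particle can exchange only $O(\sqrt\tau)$ lithium in time $\tau$, whatever the kinetics. This controls $c$ without any bound on the potentials.

**Lemma 5.** *Let $f$ be locally bounded on $[0,L]\times[0,t_1)$ and let $q(t)=\int_0^tf\,d\tau$. Suppose that, for some $\mu\in(0,1]$,*
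$$\|q(t)-q(t')\|_\infty\le N\min(\mu,|t-t'|^{1/2}).$$
*Let $z$ solve $\varepsilon z_t-(Dz_x)_x=f$ with zero flux and zero initial value. Then $|z|\le C_\theta N\mu^\theta$ for every $\theta\in(0,1)$, with $C_\theta$ independent of $t_1$. If $t_1<\infty$, then $z$ extends continuously to $t_1$.*

*Proof.* Let $A=-\varepsilon^{-1}\partial_xD\partial_x$ with zero flux on $L^2(\varepsilon\,dx)$, and let $S(\tau)=e^{-\tau A}$. This is a symmetric Markov semigroup. By Stein's theorem [9, Ch. III, §2], such a semigroup is bounded analytic on $L^m$ for $1<m<\infty$. Thus $\|AS(\tau)\|_{m\to m}\le C_m/\tau$.

The spectral theorem and $\|g\|_\infty^2\le C\|g\|_2\|g\|_{H^1}$ give $\|S(\tau)\|_{2\to\infty}\le C\tau^{-1/4}$ for $\tau\le1$. By interpolation, $\|S(\tau)\|_{m\to\infty}\le C\tau^{-1/(2m)}$ for $m\ge2$. Take $m$ large, and use the spectral gap for $\tau\ge1$. We obtain, for some $\omega_0>0$ and every $\delta>0$,
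$$\|AS(\tau)\|_{\infty\to\infty}\le C_\delta\,\tau^{-1-\delta}e^{-\omega_0\tau}.$$

The standard integration by parts in Duhamel's formula gives
$$z(t)=S(t)\frac{q(t)}\varepsilon+\int_0^tAS(\tau)\frac{q(t)-q(t-\tau)}\varepsilon\,d\tau .$$
The bound follows from $\min(\mu,\tau^{1/2})\le\mu^\theta\tau^{(1-\theta)/2}$, on choosing $\delta<(1-\theta)/2$. If $t_1<\infty$, then $q$ extends continuously to $t_1$ in $L^\infty$. By dominated convergence, $z(t)$ converges uniformly as $t\uparrow t_1$. ∎

**Proof of Theorem 1, part 1.** By (2),
$$\beta R^2\int_{t'}^tj\,d\tau=-\Big[\int_0^Ru\,r^2dr\Big]_{t'}^t .$$
For $0<\ell\le R$, let $\zeta(r)=\min(1,(R-r)/\ell)$. Since $0<u<1$, we have $0\le\int u(1-\zeta)r^2dr\le C\ell$. An integration by parts also gives
$$\Big|\frac d{dt}\int_0^Ru\zeta r^2dr\Big|=\frac{D_s}\ell\Big|\int_{R-\ell}^Ru_rr^2dr\Big|\le\frac C\ell .$$
Take $\ell=|t-t'|^{1/2}$ when this is at most $R$, and use $0<u<1$ otherwise. This yields
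$$\Big|\int_{t'}^tj\,d\tau\Big|\le C\min(1,|t-t'|^{1/2}).$$
Lemma 5, applied to $z=c-S(t)c_0$, proves part 1. It also shows that $c$ extends continuously to $t_*$ when $t_*<\infty$. ∎

### 4.2 Conventions

From here to the end of Section 6, assume $t_*<\infty$. Move the time origin to a positive time so close to $t_*$ that it lies strictly after all earlier jumps of $I$, and that $|I-I_*|\le|I_*|/2$ from then on if $I_*\ne0$.

Then $v$ and $j$ are continuous on $\Omega\times[0,t_*)$. The derivative $u_r$ is locally bounded and continuous up to $r=R$, because $(ru)_r$ solves a one-dimensional heat equation with continuous boundary values at $r=R$. Interior estimates for the heat equation give
$$|u_t|\le C(R-r)^{-2}.\tag{11}$$

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $x$, of $t\in[0,t_*)$, and of the auxiliary parameter $\varrho$ used below. We write $f\asymp g$ if $f\lesssim g\lesssim f$. We have shown that $c\lesssim1$.

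### 4.3 The temperature

The next proof uses the usual entropy identities; compare [8].

**Lemma 6.** *We have $T\gtrsim1$ and*
$$\ln T(t)\le C+2\vartheta\int_0^t\frac{-IV}T\,d\tau .$$

*Proof.* Since $-\int i\,\partial_x\phi_e=\int i^2/\kappa+\nu_0T\int j\ln c$, formula (5) gives
$$\frac FT\ge\int_\Omega j\Big(\frac\eta T+\partial_Tp\Big)dx+\nu\int_\Omega j\ln c\,dx-\int_\Omega jH'(s)\,dx .$$
Here, for each $x$, $H$ is a primitive of $\lambda_0\ln u-\lambda_1\ln(1-u)$. It is convex and bounded on $(0,1)$. Equations (1) and (2) give
$$\frac d{dt}\int_0^L\varepsilon(c\ln c-c)\,dx\le\alpha\int_\Omega j\ln c\,dx,\qquad \frac d{dt}\int_0^RH(u)r^2dr\le-\beta R^2jH'(s).$$
So the last two terms in the bound for $F/T$ have time integrals that are bounded below.

By (4), $j$ has the sign of $\eta$ when $|\eta|/T$ is large, and $j$ is bounded when $|\eta|/T$ is bounded. Hence $j(\eta/T+\partial_Tp)\ge N|j|-C_N$ for every $N>0$. Dividing (5) by $T$ and integrating, we get
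$$\ln T(t)\ge\vartheta N\int_0^t\!\!\int_\Omega|j|-C_N'.\tag{12}$$
In particular $T\gtrsim1$, and so $|p-T\partial_Tp|\le C_1T$. By (10),
$$\ln T(t)\le C+\vartheta\int_0^t\frac{-IV}T+\vartheta C_1\int_0^t\!\!\int_\Omega|j| .$$
Now absorb the last term, using (12) with $N=2C_1$. ∎

It follows that $p/T$ is bounded. Therefore
$$P\asymp c^{a_1}s^{b_1}y^{d_1},\qquad Q\asymp c^{a_2}s^{b_2}y^{d_2}.$$

### 4.4 The particles

Let $2\delta_0>0$ be the minimum of $\min(u,1-u)$ at time zero. The function
$$B(r,t)=e^{-\pi^2D_st/R^2}\,\frac{\sin(\pi r/R)}{\pi r/R}$$
solves the particle equation and vanishes at $r=R$. By the maximum principle,
$$u\ge2\delta_0B\gtrsim R-r.\tag{13}$$
We use the following form of Hopf's boundary lemma.

**Lemma 7.** *There is $m_0>0$ with the following property. Let $W$ solve (2) on $[0,t]$, where $t<t_*$, with a continuous flux $g$ in place of $j$. If $W(\cdot,0)\ge\delta_0$, $W(R,\cdot)\ge0$ and $W(R,t)=0$, then $g(t)\ge m_0$.*

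*Proof.* The function $W-\delta_0B$ is nonnegative and vanishes at $(R,t)$. Hence $\beta g(t)=-D_sW_r(R,t)\ge-\delta_0D_sB_r(R,t)\gtrsim1$. ∎

For a fixed electrode $E$, put
$$K_\pm(t)=\max_{E\times[0,t]}[v]_\pm,\qquad M(t)=\max\big(\gamma_1K_+(t),\gamma_2K_-(t)\big).$$
Then, for $x\in E$,
$$s(x,t)^{b_1}e^{\gamma_1K_+(t)}\gtrsim\min_{\tau\le t}c(x,\tau)^{[a_1]_-},\qquad y(x,t)^{d_2}e^{\gamma_2K_-(t)}\gtrsim1.\tag{14}$$
The first bound is trivial if $s(x,t)>\delta_0$. Otherwise, let $\tau\le t$ be the first time at which $s(x,\cdot)$ takes the value $s(x,t)$. Lemma 7, applied on $[0,\tau]$ to $u(x,\cdot,\cdot)-s(x,t)$, gives $j^+(x,\tau)\ge m_0$. Since $y(x,\tau)\ge\frac12$, the bound follows. The second bound follows in the same way from $1-u$, using $a_2>0$.

### 4.5 The potentials

Call $E$ *flat* at time $t$ if $\int_E(j^++j^-)\,dx\le2+\sup_{[0,t_*)}|I|$. By (8) and Lemma 6, at such times
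$$|i|\lesssim1\ \text{ on }E,\qquad \max_Ev-\min_Ev\lesssim1.\tag{15}$$

**Lemma 8.** *At any time when $E$ is not flat,*
$$e^{\gamma_2\max_Ev}\lesssim\int_EQ,\qquad e^{-\gamma_1\min_Ev}\lesssim\int_EP .$$

*Proof.* Define $\ell$ by $e^{\gamma_2\ell}=\int_EQ$, so that $\int_{\{v\ge\ell\}}j^-\le1$. If $v\ge\ell$ on all of $E$, then $\int j^+=J+\int j^-\le|I|+1$ and $E$ is flat. So $\min_Ev<\ell$.

Consider a component of $\{v>\ell\}$, with endpoints $x_1<x_2$. We claim that $i(x_1)\ge-|I|$. This is clear if $x_1$ is an endpoint of $E$. Otherwise $v(x_1)=\ell$, and $i(x_1)<-|I|$ would make $v$ strictly decreasing near $x_1$ by (8), which is impossible. Similarly $i(x_2)\le|I|$.

Integrating $i_x\ge-j^-$ from both endpoints gives $|i|\le|I|+1$ on the component. Hence $|v_x|\lesssim1$ there. Since $v=\ell$ at one endpoint at least, $\max_Ev\le\ell+C$.

For the second bound, change the signs of $v,i,I$ and exchange $(P,\gamma_1)$ with $(Q,\gamma_2)$. ∎

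## 5. Proof of Theorem 1, parts 2 and 3

**Part 2.** It remains to show that $v$ is unbounded. Suppose that it is bounded. Let $m(t)$ be the minimum of $\min(1,c)$ on $[0,L]\times[0,t]$, and let $\theta=\max_\Omega\gamma_1\lambda_0/b_1<1$.

Since $[a_1]_-\le\gamma_1\nu$, (14) gives $s^{\lambda_0}\gtrsim m(t)^{\theta\nu}$ up to time $t$. By (6), there is a constant $m_1>0$ such that, up to time $t$, we have $j\ge0$ wherever $c\le m_1m(t)^\theta$. We may take $m_1\le m(0)$. Testing (1) on $[0,t]$ with $[m_1m(t)^\theta-c]_+$ gives $m(t)\ge m_1m(t)^\theta$. Hence $c\gtrsim1$.

Now (14) gives $s,y\gtrsim1$, so $j$ and $i$ are bounded. By (9), $|V|\lesssim T$, and Lemma 6 shows that $T$ is bounded. This contradicts Lemma 4.

**Part 3.** Suppose that $t_*<t_{\rm cap}$ and that $c(\cdot,t_*)>0$ everywhere. Then $c\asymp1$. Fix an electrode $E$. By (14),
$$s^{b_1}\gtrsim e^{-M},\qquad y^{d_2}\gtrsim e^{-M}.$$

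Since $t_*<t_{\rm cap}$, the averages $\bar s,\bar y$ of $s,y$ over $E$ are $\gtrsim1$. The set $\{s\ge\bar s/2\}$ has measure at least $|E|\bar s/2$, and on it $P\gtrsim y^{[d_1]_+}$. Likewise $Q\gtrsim s^{[b_2]_+}$ on a set of measure $\gtrsim1$. On all of $E$ we have $P\lesssim y^{-[d_1]_-}$ and $Q\lesssim s^{-[b_2]_-}$. By (7), there is therefore $\theta\in(0,1)$ such that
$$\Big(\int_EP\Big)^{-1}+\Big(\int_EQ\Big)^{\gamma_1/\gamma_2}+\Big(\int_EQ\Big)^{-1}+\Big(\int_EP\Big)^{\gamma_2/\gamma_1}\lesssim e^{\theta M}.$$

Up to a constant, $e^{\gamma_1\max_Ev}$ is bounded by the first term at flat times, by (15). At all other times it is bounded by the second term, by Lemma 8. In the same way, $e^{-\gamma_2\min_Ev}$ is bounded by the last two terms.

Taking suprema over earlier times gives $e^{M}\lesssim e^{\theta M}$. So $v$ is bounded on both electrodes, contradicting part 2. ∎

## 6. Proof of Theorem 2

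### 6.1 Two lower bounds for the electrolyte

In the separator, $c$ is a positive solution of the homogeneous equation. Compare it with a small multiple of the solution generated by the first Dirichlet eigenfunction $\chi_1>0$ of the separator. The flux $D\chi_1'$ is continuous and strictly decreasing, positive at $L_1$ and negative at $L_2$. Hence
$$c(x,t)\gtrsim\operatorname{dist}(x,\Omega).\tag{16}$$

In the next two proofs we take $E=\Omega_n$; the other case follows by reflection. Let $x_m$ be the midpoint of the separator, and let $J_*=J(t_*-)$.

**Lemma 9.** *If $J_*\ge0$, there is a nontrivial interval $\omega\subset E$ such that $c\gtrsim1$ on $\omega\times[0,t_*)$.*

*Proof.* By continuity, it suffices to show that $c(\cdot,t_*)\not\equiv0$ on $E$. For $x\in[L_1,x_m]$, put
$$X=\int_{L_1}^x\varepsilon\in[0,X_1],\qquad N(X,t)=\int_0^x\varepsilon c .$$
Then $N_X=c$ and $N_t=\varepsilon DN_{XX}+\alpha J$. By (16), $N\ge2mX^2$ for some constant $m>0$.

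Choose $t_0<t_*$ such that $\alpha J\ge-m\inf(\varepsilon D)$ on $[t_0,t_*)$. For small $\mu>0$, the function
$$\underline N=mX^2+\mu(t-t_0)X$$
is a subsolution and lies below $N$ on the parabolic boundary of $(0,X_1)\times(t_0,t_*)$. Testing with $[\underline N-N]_+/(\varepsilon D)$ shows that $N\ge\underline N$. Therefore $N(X,t_*)\ge\mu(t_*-t_0)X$.

If $c(\cdot,t_*)$ vanished on $E$, its continuity would give $N(X,t_*)=o(X)$ as $X\to0$. This is a contradiction. ∎

The next lemma rests on the fact that a particle can absorb very little lithium while its surface remains nearly empty.

**Lemma 10.** *If $0<\nu'<\nu-\lambda_0/2$, then $c(x,t)\gtrsim e^{-K_-(t)/\nu'}$ on $E$.*

*Proof.* Define $\theta\in(0,1)$ by $\nu'=\nu-\lambda_0/(2\theta)$. For $0<\varrho<\delta_0$, let $\chi$ be smooth and nonincreasing, equal to 1 on $[0,\varrho]$ and to 0 on $[2\varrho,1]$. Set $G(u)=\int_u^1\chi$, and define
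$$q=\frac1{\beta R^2}\int_0^RG(u)\,r^2dr\ \text{ on }E,\qquad q=0\ \text{ elsewhere}.$$
Then $q(\cdot,0)=0$ and $q_t$ is locally bounded. Since $G$ is convex, (2) gives
$$q_t\le j\chi(s)\quad\text{on }E.\tag{17}$$

We have $0\le G\le2\varrho$, and by (13) $G(u)$ vanishes unless $R-r\lesssim\varrho$. So $0\le q\lesssim\varrho^2$. By (11) and $|G'|\le1$,
$$|q(t)-q(t')|\lesssim\int_0^R\min\Big(1,\frac{|t-t'|}{(R-r)^2}\Big)dr\lesssim|t-t'|^{1/2}.$$
Let $z$ be the function of Lemma 5 with $f=\alpha q_t$. Then $|z|\le Z:=C_1\varrho^{2\theta}$, with $C_1$ independent of $\varrho$.

Fix $t<t_*$. At points of $E\times[0,t]$ where $c\le3Z$ and $s\ge\varrho$, formula (6) gives
$$\eta/T\ge-K_-(t)+2\theta\nu'|\ln\varrho|-C .$$
Choose $\varrho$ by $\varrho^{2\theta\nu'}=m_2e^{-K_-(t)}$, where $m_2>0$ is a small constant independent of $t$. Then $j\ge0$ at all these points. Where $s\le\varrho$ we have $\chi(s)=1$. So (17) yields $q_t\le j$ at all points of $[0,x_m]\times[0,t]$ where $c\le3Z$.

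Put $W=2Z+z-c$. Where $W>0$ we have $c<3Z$, and therefore
$$\varepsilon W_t-(DW_x)_x=\alpha(q_t-j)\le0 .$$
If $m_2$ is small, then $W\le0$ at time zero, and also at $x=x_m$ by (16). The flux of $W$ vanishes at $x=0$. Testing with $[W]_+$ on $(0,x_m)$ gives $W\le0$ up to time $t$. Hence $c\ge Z\gtrsim e^{-K_-(t)/\nu'}$. ∎

### 6.2 Record times

Fix an electrode $E$. Call $t$ a *lower record* if $\min_Ev(\cdot,t)=-K_-(t)$, and an *upper record* if $\max_Ev(\cdot,t)=K_+(t)$. If $K_-$ is unbounded, it tends to infinity along a sequence of lower records, and any such sequence tends to $t_*$. The same holds for $K_+$ and upper records.

We have $P\lesssim c^{-[a_1]_-}y^{-[d_1]_-}$. If $a_1<0$, then (K1) forces $2\nu>\lambda_0$, so Lemma 10 applies with $\nu'$ arbitrarily close to $\nu-\lambda_0/2$. Together with (14) and (K1), this gives
$$P\lesssim e^{\theta\gamma_1K_-}\quad\text{for some }\theta<1.\tag{18}$$
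At a lower record with $K_-$ large, the second inequality of Lemma 8 therefore fails, so $E$ is flat. By (15) and (18) we obtain:

**(R−)** *Along lower records with $K_-\to\infty$, the electrode is eventually flat, $\max_Ev\to-\infty$, and $\int_Ej^+\to0$.*

If $K_-$ is bounded, then $c^{[a_1]_-}\gtrsim1$ on $E$, by Lemma 10 when $a_1<0$. Then (14) and (7) give $Q\lesssim e^{\theta\gamma_2K_+}$ for some $\theta\in(0,1)$. The same bound is trivial if $b_2\ge0$. Using the first inequality of Lemma 8, we obtain:

**(R+)** *Suppose that $K_-$ is bounded or $b_2\ge0$. Along upper records with $K_+\to\infty$, the electrode is eventually flat, $\min_Ev\to+\infty$, and $\int_Ej^-\to0$.*

**Step 1. If $J_*\ge0$, then $K_-$ is bounded.**

Suppose not. Along the records in (R−), we have $0\le\int j^-=\int j^+-J\to-J_*$. So $J_*=0$ and $\int j^-\to0$. Let $\omega$ be the interval of Lemma 9.

If $b_2\le0$, then (14) and (15) give $j^-\gtrsim y^{d_2}e^{\gamma_2K_-}\gtrsim1$ on $\omega$ at these records. This is a contradiction.

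If $b_2>0$, then (R+) also applies. Choose a sequence of times with $M\to\infty$, each of which is a lower record with $\gamma_2K_-=M$ or an upper record with $\gamma_1K_+=M$. Along it $E$ is eventually flat, and $\int(j^++j^-)\to0$ because $J_*=0$. One of $s,y$ is always at least $\frac12$, so (7) and (14) give
$$P,\,Q\gtrsim s^{b_1}y^{d_2}\gtrsim e^{-M}\quad\text{on }\omega .$$
By (15), $j^++j^-\gtrsim1$ on $\omega$ along the sequence. This is again a contradiction.

**Step 2. If $J_*\le0$ and $K_-$ is bounded, then $K_+$ is bounded.**

Otherwise, along the records in (R+), we have $0\le\int j^+\to J_*$. So $J_*=0$, $\int j^+\to0$, and Lemma 9 applies. By (14), $y\gtrsim1$. Then (14) and (15) give $j^+\gtrsim s^{b_1}e^{\gamma_1K_+}\gtrsim1$ on $\omega$, a contradiction.

**Step 3. If $J_*>0$, then $i$ is bounded on $E$.**

It suffices to bound $j^-$, since $\int j^+=J+\int j^-$. By Step 1, $K_-$ is bounded, and this settles the case $b_2\ge0$.

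Let $b_2<0$. By (K2), $b_1>1$ and $2\nu>\lambda_0$. Lemma 10 and (14) give $c\asymp y\asymp1$ on $E$. So $P\asymp s^{b_1}$ and $Q\asymp s^{b_2}$. Let $s_{\min}(t)$ and $s_{\max}(t)$ be the extreme values of $s(\cdot,t)$ on $E$.

At all times,
$$e^{-\gamma_1\min_Ev}\lesssim\int_EP\lesssim s_{\max}^{b_1}.$$
At flat times this follows from (15) and $\int j^+\ge J\gtrsim1$. At other times it follows from Lemma 8. By (7),
$$j^-\lesssim s^{b_2}s_{\max}^{b_1\gamma_2/\gamma_1}\le(s/s_{\max})^{b_2}.\tag{19}$$
So it remains to prove the Harnack inequality $s_{\min}\gtrsim s_{\max}$.

Suppose that it fails. Then for every $\varrho\in(0,\delta_0)$ there is a first time $t$ at which $s_{\min}=\varrho s_{\max}$. Let the minimum be attained at $x$ and the maximum at $x'$. Lemma 7, applied to $u(x,\cdot,\cdot)-\varrho u(x',\cdot,\cdot)$, gives $j(x)-\varrho j(x')\ge m_0$ at time $t$. Since $j^-(x')\lesssim1$ by (19),
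$$j^+(x)-\varrho j^+(x')\ge m_0-C\varrho.\tag{20}$$

If $E$ is flat at time $t$, then $j^+(x)\lesssim\varrho^{b_1}j^+(x')$. As $b_1>1$, the left side of (20) is nonpositive for small $\varrho$.

If $E$ is not flat, Lemma 8 gives $e^{\gamma_2\max_Ev}\lesssim s_{\min}^{b_2}$. Then
$$j^+(x)\lesssim s_{\min}^{\,b_1+b_2\gamma_1/\gamma_2}\le\varrho^{\,b_1+b_2\gamma_1/\gamma_2},$$
and the exponent is positive by (7).

In both cases (20) fails for small $\varrho$. This proves Step 3.

### 6.3 Conclusion

If $I_*=0$, Steps 1 and 2 bound $v$ on both electrodes. This contradicts part 2 of Theorem 1, so $I_*\ne0$.

Reflection in $x$ exchanges the electrodes and changes the signs of $I$ and $V$. We may therefore assume $I_*>0$. By Steps 1 and 3, $v$ is bounded below and $i$ is bounded on $\Omega_n$. There are two cases.

*Case 1: $v$ is unbounded below on $\Omega_p$.* By (R−) and (15), there is a sequence of times along which $v(L)\to-\infty$ and $i$ is bounded on $[0,L]$.

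*Case 2: $v$ is bounded below on $\Omega_p$.* By Step 2, $v$ is bounded on $\Omega_p$. By (18), $j^+$ is bounded there, and hence so is $i$. By part 2 of Theorem 1, $v$ must be unbounded above on $\Omega_n$. Then (R+) gives a sequence of times along which $v(0)\to+\infty$.

In both cases there are times tending to $t_*$ along which $v(L)-v(0)\to-\infty$ while $i$ stays bounded on $[0,L]$. Since $T\gtrsim1$, formula (9) gives $V\to-\infty$ along them. Thus $\liminf_{t\uparrow t_*}IV=-\infty$.

Conversely, $IV$ is bounded on $[0,t_1)$ for any solution that extends beyond $t_1$. This proves Theorem 2, and Corollary 3 follows at once. ∎

## 7. Both kinds of breakdown occur

Let $I>0$ be constant.

**Exhausted capacity.** In the negative electrode, $\int_0^R\bar u_Er^2dr$ decreases at a constant rate. By the maximum principle it is positive before $t_{\rm cap}$. Hence $t_{\rm cap}<\infty$. If $\min c_0>C_*$, Theorem 1 gives $t_*=t_{\rm cap}$, with $c$ bounded away from zero.

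**Depleted electrolyte.** Choose $0\le\zeta\le1$ with $\zeta=0$ on $\Omega_n$, $\zeta=1$ on $\Omega_p$ and $D\zeta'\in C_c^\infty(L_1,L_2)$. The mass $m=\int\varepsilon c\,dx$ is conserved, and
$$\frac d{dt}\int_0^L\varepsilon c\,\zeta\,dx=\int_0^Lc\,(D\zeta')'\,dx-\alpha I\le C_\zeta m-\alpha I .$$
For small $m$ this forces $t_*\le2m/(\alpha I)<t_{\rm cap}$, since $t_{\rm cap}$ does not depend on $c_0$. By Theorem 1, $c(\cdot,t_*)$ then has a zero.

In both cases $\phi_s-\psi$ is unbounded. So the blow-up of the potentials, which [1] regarded as unlikely, occurs for every constant nonzero current.

**The truncated model.** The bound $t_*\le t_{\rm cap}$ uses only (2), (3) and $0<s<1$, so it holds for any reaction law. Theorems 3 and 4 of the arXiv version of [1] allow a zero heat source and a constant nonzero current on an arbitrarily long interval, and in that case they assert existence on the whole interval. They therefore cannot hold without a further restriction on $I$.

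## References

1. J. I. Díaz, D. Gómez-Castro, A. M. Ramos, *On the well-posedness of a multiscale mathematical model for Lithium-ion batteries*, Adv. Nonlinear Anal. 8 (2019); arXiv:1802.06353. Theorem numbers refer to the arXiv version.
2. M. Doyle, T. F. Fuller, J. Newman, *Modeling of galvanostatic charge and discharge of the lithium/polymer/insertion cell*, J. Electrochem. Soc. 140 (1993), 1526–1533.
3. C. Kroener, *A Mathematical Exploration of a PDE System for Lithium-Ion Batteries*, PhD thesis, University of California, Berkeley, 2016.
4. J. Wu, J. Xu, H. Zou, *On the well-posedness of a mathematical model for lithium-ion battery systems*, Methods Appl. Anal. 13 (2006), 275–298.
5. X. Xu, *Life span of solutions to a PDE model for lithium-ion batteries in high space dimensions*, Methods Appl. Anal. 30 (2023), 27–52.
6. B. C. Price, X. Xu, *An existence theorem for a model of temperature within a lithium-ion battery*, arXiv:2406.02786.
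7. A. M. Ramos, C. P. Please, *Some comments on the Butler–Volmer equation for modeling Lithium-ion batteries*, arXiv:1503.05912.
8. G. Richardson, I. Korotkin, *Heat generation and a conservation law for chemical energy in lithium-ion batteries*, arXiv:2104.01590.
9. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Ann. of Math. Studies 63, Princeton University Press, 1970.
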